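\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\title{An h-principle for foliations of closed symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{definition}{Definition}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}
\maketitle

We determine which 2-forms a given symplectic form induces on the
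leaves of a foliation when the foliation is moved by isotopies. If the
leaves have less than half the dimension of the manifold, the only
constraints come from cohomology and from bundle theory. This fails
for Lagrangian foliations. For symplectic leaves it remains true down
to codimension about $\sqrt{2n}$, where $n$ is the dimension of the
manifold. In dimension at least six we obtain a necessary and
sufficient condition for a foliation by surfaces to be isotopic to a
foliation by pseudoholomorphic curves. As an application, if $X$ is a
closed simply connected symplectic 4-manifold, then every smooth
structure on $X$ occurs as the base of a fibration of $X\times S^2$ by
symplectic spheres.

\tableofcontents

\section{Introduction}\label{sec:intro}

Submanifolds of high codimension in a symplectic manifold are
flexible. By Gromov's theorems \cite[\S3.4.2]{Gr}, \cite{EM}, an
h-principle holds for symplectic embeddings in codimension at least
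four and for isotropic embeddings below the middle dimension;
see~\cite{Li} for the case of surfaces. The problem treated here is
whether all leaves of a foliation can be put into such a position at
once, so that they still form a foliation.

Datta and Islam~\cite{DI} extended Gromov's theory to maps from a
foliated manifold that immerse each leaf. Under such a map the leaves
will in general cross each other. Bertelson~\cite{Be} and Fernandes
and Frejlich~\cite{FF} proved h-principles for leafwise symplectic
forms on open manifolds, with no ambient symplectic form prescribed. On
closed manifolds, constructions of Thurston~\cite{Th} and
Sullivan~\cite{Su} produce {\em some} symplectic, respectively closed,
form that is positive on the leaves. For a {\em given} symplectic form
on a ruled 4-manifold, foliations by symplectic spheres come from
holomorphic curves~\cite{Gr85,McD}. That method needs positivity of
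intersections, and as far as we know the problem has been open in
higher dimensions even for sphere bundles.

Throughout, $(M,\om)$ is a closed symplectic manifold of dimension
$2m$, and $\FF$ is a smooth foliation of $M$ of dimension $k$ and
codimension $q=2m-k$. A {\em leafwise form} is a smooth section of
$\Lambda^*T^*\FF$, and $d_\FF$ is the exterior derivative along the
leaves.

\begin{definition}
A leafwise 2-form $\sigma$ is {\em realizable} if
$(\phi^*\om)|_\FF=\sigma$ for a diffeomorphism $\phi$ of $M$ isotopic
to the identity. It is {\em formally realizable} if
\begin{itemize}
\item[(a)] $\sigma-\om|_\FF=d_\FF\eta$ for a leafwise 1-form $\eta$, and
\item[(b)] $\om$ is homotopic through nondegenerate, not necessarily
closed, 2-forms to a form $\Om$ with $\Om|_\FF=\sigma$.
\end{itemize}
\end{definition}

Clearly a realizable form is formally realizable. If $\phi$ realizes
a nondegenerate $\sigma$, then the leaves of $\phi(\FF)$ are
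symplectic submanifolds of $(M,\om)$. If $\phi$ realizes $\sigma=0$,
they are isotropic.

\medskip
{\bf The h-principle. }
Our main result is the converse.

\begin{thm}[cf.~Theorem~\ref{thm:h}]\label{thm:intro}
Every formally realizable leafwise 2-form $\sigma$ is realizable in
each of the following cases:
\begin{itemize}
\item[(I)] $k<m$;
\item[(II)] $(q-2)(q-3)>4m+2$ and $\dim\ker\sigma\le q-4$ everywhere.
\end{itemize}
\end{thm}

Nothing is assumed about the holonomy of $\FF$ or the topology of its
leaves. The bound in (I) is optimal for every $m\ge3$
(Proposition~\ref{prop:lag}). The condition on $\sigma$ in (II) holds
for all leafwise symplectic forms. One consequence of (I) is that two
cohomologous symplectic forms which are homotopic as nondegenerate
forms agree, after an isotopy, on the leaves of any given foliation of
dimension less than $m$.

For symplectic leaves our result falls short of Gromov's range for a
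single submanifold, and we do not know the answer to the following.

\begin{question}
Is there a constant $q_0$, independent of $m$, such that every
formally realizable leafwise symplectic form is realizable when
$q\ge q_0$?
\end{question}

{\bf Foliations by surfaces. }
For $k=2$ condition (a) can be expressed through Sullivan's foliation
cycles, that is, through transverse invariant measures.

\begin{thm}[cf.~Theorem~\ref{thm:surf}]\label{thm:surf-intro}
Let $\dim M\ge6$. An oriented foliation $\FF$ by surfaces is isotopic
to one on which $\om$ is positive if and only if $T\FF$ is homotopic
to a plane field on which $\om$ is positive and $[\om]$ is positive on
every nonzero foliation cycle.
\end{thm}

The leaves of the resulting foliation are $J$-holomorphic for some
$\om$-compatible $J$. For a surface bundle the condition on cycles
says that the fibre has positive area. Thus every symplectic
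deformation of one of Thurston's forms~\cite{Th} that ends with
positive fibre area is again isotopic to a form with symplectic
fibres. Theorem~\ref{thm:surf-intro} starts from a given foliation. It
reduces the next question to one about foliations and cohomology
classes alone, but does not answer it.

\begin{question}
In dimension at least six, is every symplectic 2-plane field homotopic
to a foliation by symplectic surfaces?
\end{question}

{\bf Rulings in dimension six. }
Ruan~\cite{Ru} showed that the symplectic manifold $X\times S^2$ can
retain information on the smooth structure of the 4-manifold $X$. One
might hope to recover $X$ as the base of a ruling by holomorphic
spheres. This is not possible.

\begin{cor}[cf.~Corollary~\ref{cor:ruling}]
Let $X$ be a closed simply connected symplectic 4-manifold, and give
$X\times S^2$ a product form. For every smooth manifold $X'$
homeomorphic to $X$ there is a smooth $S^2$-bundle projection
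$X\times S^2\to X'$ with symplectic fibres.
\end{cor}

{\bf Corrugations. }
By Moser's theorem we may keep $\FF$ fixed and deform $\om$ through
cohomologous symplectic forms. Convex integration does not apply to
this problem directly, because the condition
$(\om+d\lambda)^m\neq0$ is not ample. Already the deformation
$\om+t\,d\rho\wedge d\theta$ becomes degenerate if the Poisson bracket
of $\rho$ and $\theta$ is large. Proposition~\ref{prop:twist} cancels
this bracket by the quadratic effect of a rapidly oscillating 1-form
that vanishes on the leaves. The oscillation is modelled on Nash's
twist~\cite{Na}, and room for a symplectic plane normal to the leaves
is also what Gromov's constructions use for one submanifold. Here the
twist serves to keep the ambient volume form almost unchanged. After
that, only $k-1$ rows of the matrix of $\om$ have to be controlled at
a time, and linear independence of these rows {\em is} an ample
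condition.

\section{Background on foliations and convex integration}

\subsection{Admissible forms}\label{ss:adm}

Theorem~\ref{thm:intro} is trivial for $k\le1$. Until the end of
Section~\ref{sec:h} we assume that $k\ge2$ and that
\begin{equation}\label{eq:range}
   k<m\qquad\text{or}\qquad (q-2)(q-3)>4m+2.
\end{equation}
Then $q\ge4$, and $q\ge7$ if $k\ge m$.

\begin{definition}
A 2-form $\Om$ is {\em admissible} if $k<m$, or if
$\dim\ker(\Om|_\FF)\le q-4$ at every point. For nondegenerate 2-forms
we write $\Om\sim\Om'$ if they are joined by a path of nondegenerate
2-forms that all have the same restriction to $\FF$.
\end{definition}

Admissibility is an open condition, and it is vacuous in case (I).
Paths of forms are piecewise smooth. We reparametrize them without
comment to make them smooth and constant near their ends. By Moser's
theorem~\cite{Mo}, a path of symplectic forms $\om+d\lambda_t$ with
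$\lambda_0=0$ equals $\phi_t^*\om$ for an isotopy $\phi_t$ with
$\phi_0=\id$. We call its end point {\em isotopic} to $\om$.

\begin{remark}\label{rem:formal}
Every path $\Om_t$ of nondegenerate forms starting at $\om$ equals
$g_t^*\om$ for bundle automorphisms $g_t$ of $TM$ with $g_0=\id$.
Indeed, define $A_t$ by $\Om_t(A_t\cdot,\cdot)=-\frac12\dot\Om_t$,
solve $\dot h_t=A_th_t$ with $h_0=\id$, and take $g_t=h_t^{-1}$.
Homotopies of subbundles, and of monomorphisms $T\FF\to TM$, are
induced by such automorphisms too. So (b) is Gromov's usual condition:
the inclusion $T\FF\to TM$ is homotopic through monomorphisms to one
that pulls $\om$ back to $\sigma$.
\end{remark}

\subsection{Ample relations}

An open subset of an affine space is {\em ample} if the convex hull of
each of its components is the whole space. This includes the empty set
and the complement of an affine subspace of codimension at least two.
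Let $E\to V$ be a vector bundle. A {\em principal subspace} of the jet
bundle $J^1E$ is a set $\mathfrak{j}+\xi\otimes E_v$, where
$\mathfrak{j}$ is a 1-jet at $v\in V$ and $0\ne\xi\in T_v^*V$.

\begin{thm}[Gromov {\cite[\S2.4.3]{Gr}}, see also
{\cite[Chapter 18]{EM}}]\label{thm:ci}
Let $\RR\subset J^1E$ be an open set that meets each principal
subspace in an ample set. Let $s$ be a section of $\RR$ which is
holonomic, i.e.~the 1-jet of a section of $E$, near a closed set
$A\subset V$. Then $s$ is homotopic to a holonomic section through
sections of $\RR$ that agree with $s$ on $A$.
\end{thm}

Since $\RR$ is open, all sections and homotopies may be taken smooth.

\begin{lemma}\label{lem:ample}
Let $Y$ be $T_p\FF$ or a hyperplane in $T_p\FF$. Let $\mathcal A$ be
the affine space of 2-forms on $T_pM$ with a given restriction to $Y$.
Then the nondegenerate admissible forms are an ample subset of
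$\mathcal A$.
\end{lemma}

\begin{proof}
Choose a complement $Z$ of $Y$ in $T_pM$ and a scalar product on $Z$.
Elements of $\mathcal A$ correspond to pairs
$(b,c)\in(Y^*\otimes Z^*)\oplus\Lambda^2Z^*$. Let $C$ be a component
of the set of nondegenerate elements. If its convex hull is not
$\mathcal A$, then some nonzero linear function
$\ell=\ell_1(b)+\ell_2(c)$ is bounded below on $C$.

The automorphisms $\id_Y\oplus sR$ with $s>0$ and $R\in SO(Z)$ form a
connected group, so they preserve $C$. Hence for $(b,c)\in C$ the
function
$$
   s\,\ell_1(R^*b)+s^2\ell_2(R^*c)
$$
is bounded below. Both coefficients have mean zero over $SO(Z)$,
because $\dim Z\ge4$. Letting $s\to\infty$ shows that the second
coefficient is nonnegative for all $R$, hence zero. The same argument
then applies to the first. So $\ell$ vanishes on the open set $C$,
which is a contradiction.

It remains to remove the inadmissible forms. If $k<m$ or $Y=T_p\FF$,
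then all or none of the forms in $\mathcal A$ are admissible.
Otherwise write $T_p\FF=Y\oplus\R e$, and let $Y_0$ be the kernel of
the given form on $Y$, of dimension $d$. The kernel of $\Om|_\FF$ has
dimension $d+1$ if $\Om(e,\cdot)$ vanishes on $Y_0$, and $d-1$
otherwise. So the inadmissible set is empty, or all of $\mathcal A$,
or an affine subspace of codimension $d\ge q-4\ge3$. In the last case
its complement in $C$ is open, connected and dense in $C$, and thus
has the same convex hull.
\end{proof}

\section{Corrugations of symplectic forms}

\subsection{A single corrugation}

For 1-forms $a,b$ define the function $\{a,b\}$ by
$$
   m\,a\wedge b\wedge\om^{m-1}=\{a,b\}\,\om^m.
$$
This is the pairing on $T^*M$ dual to $\om$. If $X_\theta$ is the
Hamiltonian vector field of a function $\theta$, then
$\{d\theta,a\}=\pm a(X_\theta)$. We will use that
\begin{equation}\label{eq:lin}
   (m-1)\,d\theta\wedge a\wedge b\wedge\om^{m-2}
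   =\{a,b\}\,d\theta\wedge\om^{m-1}
   \quad\text{if }a(X_\theta)=b(X_\theta)=0.
\end{equation}
To check this at a point where $d\theta\ne0$, write
$\om=dp_1\wedge dq_1+\om_0$ in a symplectic basis with $dp_1=d\theta$.
Then $a$ and $b$ have no $dq_1$-component, and their $dp_1$-components
contribute to neither side. What is left is the definition of the
bracket for $\om_0$.

The following proposition is the heart of the paper.

\begin{prop}\label{prop:twist}
Let $\om$ be an admissible symplectic form. Let $\theta$ be a function
on an open set $V\subset M$ with $d\theta|_\FF\ne0$ and
$X_\theta\notin T\FF$ at every point of $V$. Let
$\rho\in C_c^\infty(V)$ and $\eps>0$. Then there is a smooth family of
1-forms $\lambda_s$, $s\in[0,1]$, supported in a compact subset of
$V$, such that $\lambda_0=0$ and
\begin{itemize}
\item[(i)] $\om+d\lambda_s$ is symplectic;
\item[(ii)] $\lambda_s|_\FF=s^2\rho\,d\theta|_\FF$;
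\item[(iii)] $|i_v(d\lambda_s-s^2d\rho\wedge d\theta)|\le\eps|v|$ for
all $v\in T\FF\cap\ker d\theta$.
\end{itemize}
\end{prop}

\begin{proof}
{\bf Step 1. }
Consider the bundle $W=T\FF\oplus\R X_\theta$ over $V$. We claim that
its symplectic orthogonal $W^\om$ is nowhere isotropic. If $k<m$, then
$\dim W\le m$, so $W^\om$ can only be isotropic when $W$ is
Lagrangian. This is excluded by $d\theta|_\FF\ne0$. If $k\ge m$, the
restriction of $\om$ to the $q$-dimensional space $T\FF^\om$ has
kernel $\ker(\om|_\FF)$, and hence rank at least four. On the
hyperplane $W^\om\subset T\FF^\om$ it still has rank at least two.

Equivalently, near each point there are 1-forms $\alpha,\alpha'$ which
vanish on $W$ and satisfy $\{\alpha,\alpha'\}=1$. Cover $\supp\rho$ by
the domains of such pairs $\alpha_l,\alpha'_l$, $l=1,\dots,L$. Choose
functions $\chi_l$, compactly supported in these domains, with
$\sum\chi_l^2=1$ on $\supp\rho$. Set
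$$
   a_l=\chi_l\alpha_l,\qquad b_l=\frac{2\rho}{l}\chi_l\alpha_l',\qquad
   \kappa(\tau)=\sum_{l=1}^L\bigl(\cos(l\tau)\,a_l+\sin(l\tau)\,b_l\bigr)
$$
for $\tau\in\R/2\pi\Z$, so that $\sum\frac l2\{a_l,b_l\}=\rho$. Since
$X_\theta\notin T\FF$, we can also choose a 1-form $\nu$ on $V$ with
$\nu|_\FF=0$ and $\{d\theta,\nu\}=1$.

{\bf Step 2. }
We write $\kappa'$ for the derivative in $\tau$ and $d\kappa$ for the
exterior derivative at fixed $\tau$. Define a function $G$ on
$V\times\R/2\pi\Z$ by
$$
   G\,\om^m=m(m-1)\,d\theta\wedge\kappa'\wedge d\kappa\wedge\om^{m-2}.
$$
The mean of $\kappa'\wedge d\kappa$ over $\tau$ is
$$
   \sum_l\frac l2\,(b_l\wedge da_l-a_l\wedge db_l)
   =d\Bigl(\sum_l\frac l2\,a_l\wedge b_l\Bigr).
$$
Using $d\om=0$ and~\eqref{eq:lin}, we find for the mean $\bar G$ of $G$
\begin{align*}
   \bar G\,\om^m
   &=-m(m-1)\,d\Bigl(d\theta\wedge\sum_l\frac l2\,a_l\wedge b_l
     \wedge\om^{m-2}\Bigr)\\
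   &=-m\,d\bigl(\rho\,d\theta\wedge\om^{m-1}\bigr)
    =\{d\theta,d\rho\}\,\om^m.
\end{align*}
Consequently
$$
   h(\tau)=\int_0^\tau\bigl(\{d\theta,d\rho\}-G(\tau')\bigr)\,d\tau'
$$
is $2\pi$-periodic in $\tau$. Like $\kappa$, it is supported in a
compact subset of $V$.

{\bf Step 3. }
For large $N$ put
$$
   \lambda_s=s^2\rho\,d\theta+\frac{s}{\sqrt N}\,\kappa(N\theta)
             +\frac{s^2}{N}\,h(N\theta)\,\nu .
$$
Property (ii) holds because $\kappa$ and $\nu$ vanish on $\FF$. With
all terms evaluated at $\tau=N\theta$, we have
\begin{gather*}
   d\lambda_s=d\theta\wedge A+\frac{s}{\sqrt N}\,d\kappa+O(N^{-1}),\\
   A=-s^2d\rho+s\sqrt N\,\kappa'+s^2h'\nu,
\end{gather*}
where the error term is uniform in $s$ and on $M$. For
$v\in T\FF\cap\ker d\theta$ we get
$$
   i_v(d\theta\wedge A)=-A(v)\,d\theta=s^2\,i_v(d\rho\wedge d\theta),
$$
which gives (iii) for large $N$.

Finally we expand the volume form. Since $(d\theta\wedge A)^2=0$ and
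$A=O(\sqrt N)$,
\begin{align*}
   (\om+d\lambda_s)^m
   &=\om^m+m\,d\theta\wedge A\wedge
     \Bigl(\om^{m-1}+\frac{(m-1)s}{\sqrt N}\,d\kappa\wedge\om^{m-2}\Bigr)
     +O(N^{-1/2})\\
   &=\Bigl(1+s\sqrt N\{d\theta,\kappa'\}
     +s^2\bigl(h'+G-\{d\theta,d\rho\}\bigr)+O(N^{-1/2})\Bigr)\om^m.
\end{align*}
The term of order $\sqrt N$ is zero because $\kappa'(X_\theta)=0$. The
coefficient of $s^2$ is zero by the choice of $h$. So
$(\om+d\lambda_s)^m=(1+O(N^{-1/2}))\,\om^m$, and (i) holds for large
$N$.
\end{proof}

\subsection{Deformations in a chart}\label{ss:chart}

Let $U\cong\R^{2m}$ be a foliation chart with coordinates
$(x_1,\dots,x_{k-1},y,z_1,\dots,z_q)$, in which the leaves are the
sets $\{z=\mathrm{const}\}$. Let $Y\subset T\FF$ be spanned by the
$\p_{x_i}$. To a 2-form $\Om$ we associate its {\em rows}
$$
   \beta(\Om)=(i_{\p_{x_1}}\Om,\dots,i_{\p_{x_{k-1}}}\Om):
   TU\to\R^{k-1}.
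$$
Such a bundle map is called {\em regular} if it is surjective at every
point, i.e.~if the rows are linearly independent. Since $Y$ is a
hyperplane in $T\FF$, the restrictions $\beta(\Om)|_{T\FF}$ and
$\Om|_\FF$ determine each other.

A combination $i_v\Om$ of the rows, with $v\in Y$, vanishes on $Y$ if
and only if $v\in\ker(\Om|_Y)$. For admissible $\Om$ we have
\begin{equation}\label{eq:ker}
   \dim\ker(\Om|_Y)\le q-3.
\end{equation}
Indeed, if $k<m$ then $\dim Y=k-1\le q-3$. If $k\ge m$, note that
restriction to a hyperplane raises the dimension of the kernel by at
most one.

In the next lemma the forms $\om+d\eta_t$ may well be degenerate. Only
their rows are required to be regular.

\begin{lemma}\label{lem:rows}
Let $\om$ be symplectic. Let $\eta_t$, $t\in[0,1]$, be a smooth family
of 1-forms supported in a compact set $K\subset U$, with $\eta_0=0$ and
$\eta_t|_Y=0$. Suppose that $\om+d\eta_t$ is admissible and
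$\beta_t:=\beta(\om+d\eta_t)$ is regular for all $t$. Let $K'\subset
U$ be a compact neighbourhood of $K$ and $\eps>0$. Then there is a
path of symplectic forms $\om_t=\om+d\lambda_t$, with $\lambda_t$
supported in $K'$, such that
$$
   \lambda_0=0,\qquad \lambda_t|_Y=0,\qquad
   \lambda_1|_\FF=\eta_1|_\FF,\qquad |\beta(\om_t)-\beta_t|<\eps.
$$
\end{lemma}

\begin{proof}
By~\eqref{eq:ker}, for each $(p,t)$ the span of the rows of
$\beta_t(p)$ meets the annihilator of $Y$, which has dimension $q+1$,
in a proper subspace. So this annihilator has a basis
$d\theta_0,\dots,d\theta_q$ outside that span, where the $\theta_a$
are linear functions of $(y,z)$ with $\p_y\theta_a\ne0$. By
compactness we find $\delta\in(0,\eps)$, a finite cover of $K$ by open
sets $V_j\subset K'$, a subdivision of $[0,1]$ into intervals $I_i$,
and for each pair $(i,j)$ such a basis, with the following property:
\begin{itemize}
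\item[$(*)$] if $p\in V_j$, $t\in I_i$ and $|\beta-\beta_t(p)|<\delta$,
then no $d\theta_a$ lies in the span of the rows of $\beta$.
\end{itemize}
Fix a partition of unity on $K$ subordinate to the $V_j$.

Now subdivide the $I_i$ into intervals $[t',t'']$ of length at most
$\Delta$. Using the partition of unity and the bases, write
$$
   \eta_{t''}-\eta_{t'}=\sum_{j,a}\rho_{ja}\,d\theta_{ja},\qquad
   \rho_{ja}\in C_c^\infty(V_j),\qquad\|\rho_{ja}\|_{C^1}=O(\Delta).
$$
The number of terms does not depend on $\Delta$. Let $\tilde\eta_t$ be
the path that, during $[t',t'']$, adds these terms to $\eta_{t'}$ one
after the other, each with a coefficient $s^2$ running from $0$ to
$1$. Fix $\Delta$ so small that $\om+d\tilde\eta_t$ is admissible and
$|\beta(\om+d\tilde\eta_t)-\beta_t|<\delta/2$ for all $t$.

We replace these finitely many additions, in order, by the
deformations of Proposition~\ref{prop:twist}. Each is applied on $V_j$
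to the symplectic form reached so far. As $T\FF\cap\ker
d\theta_{ja}=Y$, property (iii) allows us to keep the sum of all
errors in the rows below $\delta/2$.

The hypotheses of the proposition hold at every stage. By (ii) the
current form has the same restriction to $\FF$ as $\om+d\tilde\eta_t$,
so it is admissible. If its Hamiltonian vector field $X_{\theta_{ja}}$
were tangent to $\FF$ at a point of $V_j$, it would lie in
$T\FF\cap\ker d\theta_{ja}=Y$. Then $d\theta_{ja}$ would be a
combination of the current rows, contrary to $(*)$. The resulting path
satisfies $\lambda_t|_\FF=\tilde\eta_t|_\FF$ and has all the required
properties.
\end{proof}

\section{The h-principle}\label{sec:h}

This section proves the following form of Theorem~\ref{thm:intro}. It
also controls the homotopy class of the solution, which is what makes
an induction possible.

\begin{thm}\label{thm:h}
Assume~\eqref{eq:range}. Let $\Om$ be an admissible nondegenerate
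2-form, homotopic to $\om$ through nondegenerate 2-forms, such that
$\Om|_\FF-\om|_\FF=d_\FF\eta$ for a leafwise 1-form $\eta$. Then $\om$
is isotopic to a symplectic form $\om'$ with $\om'\sim\Om$. In
particular, $\om'|_\FF=\Om|_\FF$.
\end{thm}

We first treat homotopies whose leafwise part changes in only one
coordinate direction of one chart.

\subsection{Elementary homotopies}

\begin{prop}\label{prop:local}
Let $U$ be a chart as in Section~\ref{ss:chart} and $\rho\in
C_c^\infty(U)$. Let $\Om_t$, $t\in[0,1]$, be a path of admissible
nondegenerate forms on $M$ such that $\om=\Om_0$ is symplectic and
$$
   \Om_t|_\FF=\om|_\FF+c(t)\,d_\FF(\rho\,dy)
$$
for a function $c$ with $c(0)=0$. Then $\om$ is isotopic to a
symplectic form $\om_1\sim\Om_1$.
\end{prop}

\begin{proof}
{\bf Step 1. }
Choose $\chi\in C_c^\infty(U)$ with values in $[0,1]$ and equal to $1$
near $\supp\rho$. Replace $\Om_t$ by $p\mapsto\Om_{t\chi(p)}(p)$. This
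does not change $\Om_t|_\FF$. The new end point is $\sim$-equivalent
to the old one through the forms $\Om_{s+(1-s)\chi}$. So we may assume
that $\Om_t=\om$ outside a compact subset of $U$. We make $\Om_t$ and
$c(t)$ constant near $t=0,1$ and extend them to all $t\in\R$.

{\bf Step 2. }
For a map $u:U\times\R\to\R^q$ put
$$
   \eta_t=c(t)\rho\,dy+\sum_{a=1}^qu_a(\cdot,t)\,dz_a .
$$
Then $(\om+d\eta_t)|_\FF=\Om_t|_\FF$, and the rows of $\om+d\eta_t$ are
\begin{equation}\label{eq:rows}
   i_{\p_{x_i}}\om+c(t)\,\p_{x_i}\rho\,dy+\sum_a\p_{x_i}u_a\,dz_a,
   \qquad i=1,\dots,k-1.
\end{equation}
Their linear independence is an open condition $\RR$ on the 1-jet of
$u$.

We claim that $\RR$ is ample. Along a principal subspace with covector
$\xi$, the $i$-th row changes by $\xi(\p_{x_i})\zeta$, where $\zeta$
runs through the $q$-dimensional annihilator of $T\FF$. If $\xi|_Y=0$,
nothing changes. Otherwise, after a change of basis in $Y$, only the
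first row changes. If the other rows are dependent, the subspace
misses $\RR$. If they are independent, the excluded $\zeta$ form
either the empty set or an affine subspace whose direction consists of
combinations of these rows that vanish on $T\FF$. By~\eqref{eq:ker}
its codimension is at least three. This proves the claim.

Define a section of the jet bundle by giving $\p_{x_i}u_a$ the formal
value $(\Om_t-\om)(\p_{x_i},\p_{z_a})$ and all other jet coordinates
the value $0$. For this section~\eqref{eq:rows} equals $\beta(\Om_t)$,
so it lies in $\RR$. It is the jet of $u=0$ near $\{t\le0\}$ and
outside a compact subset of $U$. Theorem~\ref{thm:ci} yields a map $u$
and regular bundle maps $\beta_{t,s}$, $(t,s)\in[0,1]^2$, with
$$
   \beta_{t,0}=\beta(\Om_t),\quad
   \beta_{t,1}=\beta(\om+d\eta_t),\quad
   \beta_{0,s}=\beta(\om),\quad
   \beta_{t,s}|_{T\FF}=\beta(\Om_t)|_{T\FF}.
$$
Moreover $\eta_0=0$, and outside a compact subset of $U$ we have
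$\eta_t=0$ and $\beta_{t,s}=\beta(\om)$.

{\bf Step 3. }
Lemma~\ref{lem:rows} turns $\eta_t$ into a path of symplectic forms
$\om_t=\om+d\lambda_t$. We have $\om_1|_\FF=\Om_1|_\FF$, and
$\om_t|_Y=\om|_Y$ because $Y$ is integrable and $\lambda_t|_Y=0$. For
small $\eps$ the segment from $\beta_{t,1}$ to $\beta(\om_t)$ consists
of regular maps. We use it to extend $\beta_{t,s}$ to $s\in[0,2]$,
with $\beta_{t,2}=\beta(\om_t)$. For all $(t,s)\in[0,1]\times[0,2]$ we
then have
$$
   \beta_{0,s}=\beta(\om),\qquad\beta_{t,s}|_Y=\beta(\om)|_Y,\qquad
   \beta_{1,s}|_{T\FF}=\beta(\Om_1)|_{T\FF}.
$$

{\bf Step 4. }
It remains to show that $\om_1\sim\Om_1$. For regular $\beta$ let
$\beta^+=\beta^T(\beta\beta^T)^{-1}$ be its Euclidean right inverse.
At each point of $U$ solve the linear equation
$$
   \p_tg_{t,s}=g_{t,s}\,\beta_{t,s}^+\,\p_t\beta_{t,s},\qquad
   g_{0,s}=\id .
$$
The $g_{t,s}$ extend by the identity to automorphisms of $TM$. They
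are the identity on $Y$, since $\p_t\beta_{t,s}$ vanishes there.
Differentiation shows that $\beta_{t,s}g_{t,s}^{-1}$ is independent of
$t$, so $\beta_{t,s}=\beta(\om)g_{t,s}$.

If $g|_Y=\id$, then $\beta(g^*\Psi)=\beta(\Psi)g$ for every 2-form
$\Psi$. Hence the three paths of nondegenerate forms
$$
   t\mapsto(g_{t,0}^{-1}g_{1,0})^*\Om_t,\qquad
   s\mapsto g_{1,s}^*\om,\qquad
   t\mapsto(g_{t,2}^{-1}g_{1,2})^*\om_t
$$
have rows $\beta_{1,0}$, $\beta_{1,s}$ and $\beta_{1,2}$,
respectively. So their restrictions to $\FF$ are constant, and they
show that $\Om_1\sim g_{1,0}^*\om\sim g_{1,2}^*\om\sim\om_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:h}}

Let $\Om_t$ be a path of nondegenerate forms from $\om$ to $\Om$. We
will improve it until it is a concatenation of elementary homotopies.

\medskip
{\bf Step 1. }
We make all $\Om_t$ admissible. This is only needed when $k\ge m$.
Since $\dim\ker(\Om_t|_\FF)\equiv k\equiv q\pmod2$, inadmissibility
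means that this dimension is at least $q-2$. In $\Lambda^2(\R^k)^*$
the forms with kernel of dimension $d$ are a submanifold of
codimension $d(d-1)/2$, if there are any. So the inadmissible forms
are a finite union of submanifolds of codimension at least
$(q-2)(q-3)/2>2m+1$.

By jet transversality there is a $C^\infty$-small 1-form $\lambda$ for
which $\om+d\lambda$ is admissible. This form is isotopic to $\om$,
and we replace $\om$ by it, adjusting $\eta$ and the beginning of the
path. Now both end points are admissible. As $M\times[0,1]$ has
dimension $2m+1$, a small perturbation with fixed end points makes the
whole path admissible. We extend it to $t\in\R$, constant near
$\{t\le0\}$ and near $\{t\ge1\}$.

\medskip
{\bf Step 2. }
Next we arrange that
\begin{equation}\label{eq:exact}
   \Om_t|_\FF=\om|_\FF+d_\FF\eta_t
\end{equation}
for a smooth path of leafwise 1-forms with $\eta_0=0$. Let
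$\mathcal K$ be the kernel of the restriction map
$\Lambda^2T^*M\to\Lambda^2T^*\FF$, and let $j$ be a linear right
inverse of that map. Choose a connection on $TM\otimes\mathcal K$. For
a section $w$ of this bundle, let $\dv w$ be the section of
$\mathcal K$ obtained by contracting $\nabla w$. To a time-dependent
section $(\eta_t,w_t)$ of $T^*\FF\oplus(TM\otimes\mathcal K)$ we
associate the 2-forms
$$
   \Phi_t=\Om_t+j\bigl(\om|_\FF+d_\FF\eta_t-\Om_t|_\FF\bigr)+\dv w_t .
$$
They satisfy $\Phi_t|_\FF=\om|_\FF+d_\FF\eta_t$. The requirement that
$\Phi_t$ be nondegenerate and admissible is an open condition $\RR$ on
1-jets over $M\times\R$.

Consider a principal subspace, and let $\xi\in T_p^*M$ be the
$M$-component of its covector. If $\xi=0$, then $\Phi_t(p)$ is
constant on the subspace. If $\xi\ne0$, then $\dv w_t$ varies over all
of $\mathcal K_p$, and independently $d_\FF\eta_t$ varies by arbitrary
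elements of $\xi|_\FF\wedge T_p^*\FF$. Thus $\Phi_t(p)$ maps the
subspace affinely onto the space of all 2-forms with a fixed
restriction to $T_p\FF\cap\ker\xi$. The preimage of an ample set under
an affine surjection is ample, so $\RR$ is ample by
Lemma~\ref{lem:ample}.

To obtain a section of $\RR$, start with the jet of
$(\chi(t)\eta,0)$, where $\chi=0$ near $\{t\le0\}$ and $\chi=1$ near
$\{t\ge1\}$. Change the antisymmetric part of the leafwise derivative
so that the formal value of $d_\FF\eta_t$ is $\Om_t|_\FF-\om|_\FF$.
Then formally $\Phi_t=\Om_t$. No change is made near $\{t\le0\}$ and
$\{t\ge1\}$. Theorem~\ref{thm:ci} now gives $(\eta_t,w_t)$ such that
$\Phi_t$ is a path of admissible nondegenerate forms from $\om$ to
$\Om$. We rename this path $\Om_t$. It satisfies~\eqref{eq:exact}.

\medskip
{\bf Step 3. }
Fix a finite cover of $M$ by foliation charts and a subordinate
partition of unity. Divide $[0,1]$ into intervals $[t',t'']$ of length
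$\Delta$. Each increment $\eta_{t''}-\eta_{t'}$ is a sum of a fixed
number of terms $\rho\,dy$. Here $y$ is one of the leaf coordinates of
one of the charts, and $\rho$ has compact support in that chart and
$C^1$-norm $O(\Delta)$. Let $\tilde\eta_t$ be the piecewise linear
path that adds these terms one at a time. For small $\Delta$ the forms
$$
   \tilde\Om_t=\Om_t+j\,d_\FF(\tilde\eta_t-\eta_t)
$$
are nondegenerate and admissible. They run from $\om$ to $\Om$. There
are times $0=t_0<\dots<t_r=1$ such that on each $[t_{i},t_{i+1}]$ the
restriction $\tilde\Om_t|_\FF$ changes by multiples of a single form
$d_\FF(\rho\,dy)$.

\medskip
{\bf Step 4. }
We construct symplectic forms $\om^{(i)}\sim\tilde\Om_{t_i}$ isotopic
to $\om$, starting with $\om^{(0)}=\om$. Given $\om^{(i)}$, follow a
path from $\om^{(i)}$ to $\tilde\Om_{t_i}$ with constant restriction
to $\FF$, and continue along $\tilde\Om_t$ up to time $t_{i+1}$. This
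path is admissible, since admissibility depends only on the
restriction to $\FF$. Proposition~\ref{prop:local} applies to it and
gives $\om^{(i+1)}$. The form $\om'=\om^{(r)}$ is the one we were
looking for. \qed

\section{Applications and a counterexample}

\subsection{Foliations by surfaces}

Let $\FF$ be an oriented foliation by surfaces, and fix a positive
leafwise area form $a$. A {\em foliation cycle}~\cite{Su} is a closed
current of the form $\Psi\mapsto\int_M(\Psi|_\FF/a)\,d\mu$, where
$\mu$ is a finite nonnegative measure on $M$.

\begin{thm}\label{thm:surf}
Let $\dim M\ge6$. Then $\om$ is isotopic to a form that is positive on
$\FF$ if and only if
\begin{itemize}
\item[(i)] $T\FF$ is homotopic, as an oriented plane field, to one on
which $\om$ is positive, and
\item[(ii)] $[\om]$ is positive on every nonzero foliation cycle.
\end{itemize}
If the leaves are the fibres of a bundle, then (ii) holds if and only
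if they have positive $\om$-area.
\end{thm}

\begin{proof}
Both conditions are clearly necessary. For the converse we first
recall Sullivan's Hahn--Banach argument~\cite{Su}. Suppose that the
affine subspace
$$
   \{(\om|_\FF+d_\FF\eta)/a\mid\eta\text{ a leafwise 1-form}\}
   \subset C^0(M)
$$
misses the open cone of positive functions. Then there is a nonzero
measure $\mu\ge0$ that annihilates all functions $d_\FF\eta/a$ and
satisfies $\int(\om|_\FF/a)\,d\mu\le0$. This contradicts (ii). So some
form $\sigma=\om|_\FF+d_\FF\eta$ is positive.

By (i) and Remark~\ref{rem:formal}, $\om$ is homotopic through
nondegenerate forms to one that is positive on $\FF$. Pull this form
back by an automorphism of $TM$ that scales $T\FF$ by a suitable
positive function and fixes a complement. The result restricts to
$\sigma$. Thus $\sigma$ is formally realizable, and
Theorem~\ref{thm:intro}~(I) applies because $k=2<m$.

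For a bundle each fibre is a foliation cycle. Conversely, suppose that
the fibres have positive area. Choose a positive leafwise area form
$\sigma$ with the same fibre integrals as $\om$. The fibrewise Green
operators give a smooth leafwise primitive of $\sigma-\om|_\FF$, and
(ii) follows.
\end{proof}

If $\om$ is positive on a foliation, compatible complex structures on
its tangent bundle and on the symplectic complement define an
$\om$-compatible $J$ for which all leaves are $J$-holomorphic.

\subsection{Rulings with exotic base}

\begin{cor}\label{cor:ruling}
Let $(X,\om_X)$ be a closed simply connected symplectic 4-manifold,
$\om_S$ an area form on $S^2$, and $\om=\om_X\oplus\om_S$. Let $X'$ be
a smooth manifold homeomorphic to $X$. Then there is a diffeomorphism
$X'\times S^2\to X\times S^2$ that maps every sphere $\{x\}\times S^2$
to an $\om$-symplectic sphere in the class $[\mathrm{pt}\times S^2]$.
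\end{cor}

\begin{proof}
Orient $X'$ by the homeomorphism. By Wall's theorem~\cite{Wa}, closed
simply connected smooth 4-manifolds with isomorphic intersection forms
are h-cobordant. Let $W$ be an h-cobordism from $X'$ to $X$ and
$h:X'\to X$ the induced homotopy equivalence. By Smale's h-cobordism
theorem~\cite{Sm}, $W\times S^2$ is a product. This gives a
diffeomorphism $f:X'\times S^2\to X\times S^2$ homotopic to
$h\times\id$.

The class $h^*c_1(X)$ is characteristic and has square
$2\chi(X')+3\,\mathrm{sign}(X')$. By Wu's theorem
(see~\cite[\S1.4]{GS}) it is the first Chern class of an almost
complex structure on $X'$ compatible with the orientation. Let $\Om'$
be a nondegenerate 2-form compatible with this structure.

The nondegenerate forms $f^*\om$ and $\Om'\oplus\om_S$ on
$X'\times S^2$ induce the same orientation and have the same first
Chern class. The fibre $SO(6)/U(3)\cong\C P^3$ has $\pi_2=\Z$ and no
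other homotopy in degrees up to six. So the only obstruction to a
homotopy between the two forms is a class in $H^2(X'\times S^2;\Z)$,
and twice this class is the difference of the Chern classes. This
group is torsion free, so the forms are homotopic.

By Remark~\ref{rem:formal}, condition (i) of Theorem~\ref{thm:surf}
holds for $f^*\om$ and the spheres $\{x\}\times S^2$. These spheres
have positive $f^*\om$-area. Hence $(f\circ\phi)^*\om$ is positive on
them for some $\phi$ isotopic to the identity.
\end{proof}

\subsection{The middle dimension}

\begin{prop}\label{prop:lag}
For every $m\ge3$ the standard symplectic torus $T^{2m}$ carries a
foliation of dimension $m$ for which $\sigma=0$ is formally realizable
but not realizable.
\end{prop}

\begin{proof}
Write $\om=\sum_{i=1}^mdx_i\wedge dz_i$, and let $r=|x|$ near $x=0$.
Fix small numbers $0<r_1<r_0$. Choose functions $a(r)\ge0$ and $b(r)$
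such that $(a,b)=(1,0)$ near $r=0$ and for $r\ge r_0$, the function
$a$ vanishes exactly at $r_1$, and $b(r_1)\ne0$. The form
$$
   \alpha=a(r)\,dz_1+b(r)\,dr
$$
extends by $dz_1$ to $T^{2m}$ and satisfies $\alpha\wedge d\alpha=0$.
Let $\FF$ be the foliation defined by $\alpha,dz_2,\dots,dz_m$.

If $\chi(r)$ is a cutoff function equal to $1$ for $r\le r_0$, then
$\om|_\FF=d_\FF(\chi x_1dz_1)$. This is condition (a). Replacing
$\alpha$ by $(1-s)\alpha+s\,dz_1$ deforms $T\FF$ to the Lagrangian
subbundle $\{dz=0\}$. By Remark~\ref{rem:formal} this gives (b).

Suppose that $\FF$ is Lagrangian for some symplectic form. We use the
classical affine structure on the leaves~\cite{We}. Consider the
compact leaf
$$
   L=\{r=r_1,\ z_2=\dots=z_m=0\}\cong S^{m-1}\times S^1 .
$$
Since $a'(r_1)=0$, the form $d\alpha$ vanishes at the points of $L$.
So along $L$ the forms $\alpha,dz_2,\dots,dz_m$ are invariant under
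linear holonomy, and they agree locally with differentials of first
integrals of $\FF$. The Hamiltonian vector fields of first integrals
of a Lagrangian foliation are tangent to the leaves and commute. Hence
$L$ carries $m$ commuting, pointwise independent vector fields and is
a torus. This is false for $m\ge3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} M.~Bertelson, {\em A h-principle for open relations
invariant under foliated isotopies}, arXiv:math/0011045.

\bibitem{DI} M.~Datta and Md.~R.~Islam, {\em Smooth maps of a foliated
manifold in a symplectic manifold}, arXiv:0706.3223.

\bibitem{EM} Y.~Eliashberg and N.~Mishachev, {\em Introduction to the
h-principle}, Graduate Studies in Mathematics 48, AMS (2002).

\bibitem{FF} R.~L.~Fernandes and P.~Frejlich, {\em A h-principle for
symplectic foliations}, arXiv:1010.3447.

\bibitem{GS} R.~Gompf and A.~Stipsicz, {\em 4-manifolds and Kirby
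calculus}, Graduate Studies in Mathematics 20, AMS (1999).

\bibitem{Gr85} M.~Gromov, {\em Pseudo holomorphic curves in symplectic
manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem{Gr} M.~Gromov, {\em Partial differential relations}, Springer
(1986).

\bibitem{Li} T.-J.~Li, {\em Existence of symplectic surfaces},
arXiv:0812.4929.

\bibitem{McD} D.~McDuff, {\em The structure of rational and ruled
symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990), 679--712.

\bibitem{Mo} J.~Moser, {\em On the volume elements on a manifold},
Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{Na} J.~Nash, {\em $C^1$ isometric imbeddings}, Ann. of Math.
60 (1954), 383--396.

\bibitem{Ru} Y.~Ruan, {\em Symplectic topology on algebraic 3-folds},
J. Differential Geom. 39 (1994), 215--227.

\bibitem{Sm} S.~Smale, {\em On the structure of manifolds}, Amer. J.
Math. 84 (1962), 387--399.

\bibitem{Su} D.~Sullivan, {\em Cycles for the dynamical study of
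foliated manifolds and complex manifolds}, Invent. Math. 36 (1976),
225--255.

\bibitem{Th} W.~Thurston, {\em Some simple examples of symplectic
manifolds}, Proc. Amer. Math. Soc. 55 (1976), 467--468.

\bibitem{Wa} C.~T.~C.~Wall, {\em On simply-connected 4-manifolds}, J.
London Math. Soc. 39 (1964), 141--149.

\bibitem{We} A.~Weinstein, {\em Symplectic manifolds and their
Lagrangian submanifolds}, Advances in Math. 6 (1971), 329--346.

\end{thebibliography}
\end{document}
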